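# Sharp a priori bounds and multiplicity for fully nonlinear equations with a gradient term β(u)|Du|²

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-F(x,Du,D^2u)=\beta(u)\langle M(x)Du,Du\rangle+c(x)u+h(x)$ with zero Dirichlet data. Nornberg and Ziegele treated $\beta(s)=s^k$, bounded $c\ge0$ and small $M$, with multiplicity only for the Laplacian. We show that, for $n\ge3$, nonnegative solutions obey an a priori bound for all admissible data if and only if $\log^+\beta(s)=o(\int_0^s\beta)$. No smallness is needed, and $c$ may be unbounded and change sign arbitrarily. When this condition fails, there are still arbitrarily large values that $\max u$ cannot take. This yields two solutions, and a bounded extremal solution, for fully nonlinear operators with no upper restriction on the growth of $\beta$.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain, $n<p<\infty$, and $c,h\in L^p(\Omega)$. Write $F[u]=F(x,Du,D^2u)$ and consider
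$$-F[u]=\beta(u)\langle M(x)Du,Du\rangle+c(x)u+h(x)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{P}$$
Let $\mathcal M^\pm$ be the Pucci operators with constants $0<\nu_1\le\nu_2$. Let $0\le b\in L^p(\Omega)$ and $\mathcal L^\pm u=\mathcal M^\pm(D^2u)\pm b|Du|$. Our standing assumptions are the following.

- $F$ is measurable, $F(x,0,0)=0$, and
$$\mathcal M^-(X-Y)-b|\xi-\xi'|\le F(x,\xi,X)-F(x,\xi',Y)\le\mathcal M^+(X-Y)+b|\xi-\xi'|.$$
- $M$ is measurable and symmetric, with $\mu_1I\le M\le\mu_2I$ and $\mu_1>0$.
- $\beta:\mathbb R\to\mathbb R$ is locally Lipschitz, and $s\beta(s)$ is nondecreasing for large $s$ and tends to $+\infty$ as $s\to+\infty$.

The last assumption includes $\beta\equiv1$ and every $\beta$ satisfying hypothesis $(\mathrm H_\beta)$ of [NZ]. Put $\widehat\beta(s)=\int_0^s\beta$, and note that $\widehat\beta(s)/\log s\to\infty$.

### 1.2 Known results

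Nornberg and Ziegele [NZ, Theorem 1.3] bound the positive solutions of (P) for $\beta(s)=s^k$ with $k$ odd, and $c=\lambda c_1$ with $0\lneqq c_1\in L^\infty$ and $\lambda$ in a compact subset of $(0,\infty)$. They assume that $\partial\Omega\in C^{1,1}$, that the problem with $\lambda=0$ is solvable, and that $\mu_2$ is small. Their multiplicity theorem [NZ, Theorem 1.4] further requires $F[u]=\Delta u+b|Du|$ and $M=\mu I$.

For $\beta\equiv1$ and $c\gneqq0$, bounds and multiplicity were proved in [ACJT, DJ] for the Laplacian, and by Nornberg and Sirakov [NS] for fully nonlinear $F$. For $\beta\equiv1$ and sign-changing $c$, the results I know are in divergence form. They require either a constant $M=\mu I$ [JR, DF] or $c^-=0$ near $\operatorname{supp}c^+$ [DFJ]. The paper [DFJ] allows $p>n/2$ and a sign change of $\mu$ away from $\operatorname{supp}c^+$, which we do not cover.

For general $\beta$ with $F=\Delta$, $M=I$, $c=0$ and $h\ge0$, see [ADP] and Abdel Hamid and Bidaut-Véron [AB, Theorems 1.4, 1.5]. There the second solution requires subcritical growth of a transformed nonlinearity. Boundedness of the extremal solution requires such growth or low dimension. The authors of [AB] also show that their growth conditions do not follow from monotonicity of $\beta$.

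### 1.3 New results

Call a pair $(c,h)$ **active** if

- $c^+\not\equiv0$, or
- $c\equiv0$, $h^+\not\equiv0$ and $\beta(s)\to\infty$ as $s\to\infty$.

A **box** is a set $\mathcal Q=\{(c,h):c_*\le c\le c^*,\ h_*\le h\le h^*\}$, where the four bounds lie in $L^p(\Omega)$ and $(c_*,h_*)$ is active. For example, if $c_1^+\not\equiv0$, the pairs $(\lambda c_1,h)$ with $0<\Lambda_1\le\lambda\le\Lambda_2$ lie in a box.

The decisive condition on $\beta$ is
$$\log^+\beta(s)=o\big(\widehat\beta(s)\big)\qquad(s\to\infty). \tag{G}$$
It holds for constants, powers, exponentials and iterated exponentials.

**Theorem A (bounds and gaps).** Let $\mathcal Q$ be a box and $K\ge0$. Let $\mathcal S$ be the set of $L^p$-viscosity solutions $u\ge-K$ of (P) with $(c,h)\in\mathcal Q$.

1. There are arbitrarily large $L$ such that $\max u\ne L$ for every $u\in\mathcal S$.
2. If (G) holds, then $\mathcal S$ is bounded in $L^\infty(\Omega)$.

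**Theorem B (necessity of (G)).** Let $n\ge3$ and suppose that (G) fails. For every sufficiently small $\mu>0$ there is $\lambda_0>0$ such that, for each $\lambda\in(0,\lambda_0)$, the problem
$$-\Delta u=\mu\beta(u)|Du|^2+\lambda u\ \text{ in }B_1,\qquad u=0\ \text{ on }\partial B_1$$
has a sequence of positive classical solutions with $\max u_j\to\infty$.

For the existence results we also assume:

**(W)** $\partial\Omega\in C^{1,1}$, and for each $g\in L^p(\Omega)$ the problem $-F[u]=g$, $u|_{\partial\Omega}=0$, has a solution with $\|u\|_{W^{2,p}(\Omega)}\le C\|g\|_p$.

On $C^{1,1}$ domains this holds for $\mathcal L^\pm$ [KS3, Proposition 2.4], in particular for $\Delta u+b|Du|$. It also holds for linear operators with leading coefficients in $C(\overline\Omega)$.

Under (W), solutions, subsolutions and supersolutions are taken in $W^{2,p}(\Omega)$. A supersolution is **strict** if it is not a solution of the boundary value problem. We write $u\ll v$ if $v-u\ge\varepsilon\operatorname{dist}(\cdot,\partial\Omega)$ for some $\varepsilon>0$. The following results do **not** assume (G).

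**Theorem C (two solutions).** Assume (W) and let $(c,h)$ be active. If (P) has a subsolution $\underline u$ and a strict supersolution $\overline u\ge\underline u$, then it has solutions $\underline u\le u_1\ll u_2$.

**Theorem D (the whole parameter range).** Assume (W). Let $(P_\lambda)$ be (P) with $(c,h)=(c_0+\lambda c_1,h_0+\lambda h_1)$, where $c_i,h_i\in L^p$, $c_1,h_1\ge0$, and the pair is active for every $\lambda>0$. Suppose $(P_0)$ has a solution $u_0\ge0$ with $c_1u_0+h_1\not\equiv0$. Then there is $\bar\lambda\in[0,\infty)$ with the following properties.

(a) For $\lambda\ge0$, $(P_\lambda)$ has a solution $u\ge u_0$ if and only if $\lambda\le\bar\lambda$. There is then a least such solution $u_\lambda$, and $u_\lambda\ll u_{\lambda'}$ for $\lambda<\lambda'\le\bar\lambda$.

(b) For $0<\lambda<\bar\lambda$ there is a second solution $U_\lambda\gg u_\lambda$. If $(c_0,h_0)$ is active, this holds for $0\le\lambda<\bar\lambda$, and the $U_\lambda$ can be chosen uniformly bounded.

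(c) $\bar\lambda>0$ if and only if $(P_0)$ has a strict supersolution above $u_0$.

(d) Suppose $c_0\le0$ and $\mu_2$ is small in terms of $\|u_0\|_{C^1},\beta,\Omega,b,\nu_1,\nu_2$. Then $\bar\lambda>0$, $u_\lambda\to u_0$ in $C^1(\overline\Omega)$ as $\lambda\to0$, and every nonnegative solution with $\lambda\ge0$ lies above $u_0$.

Part (d) contains the regime of [NZ, Theorem 1.4]. Part (c) is the exact condition that replaces smallness. For nonnegative data we obtain the following.

**Corollary E.** Assume (W), $\beta(s)\to\infty$, and $c,h\gneqq0$. Consider (P) with the pair $(\lambda c,th)$. There is $t^*\in(0,\infty)$ such that, for $\lambda=0$, there are at least two positive solutions if $0<t<t^*$, at least one if $t=t^*$, and none if $t>t^*$. For each $t\in(0,t^*)$ there is $\bar\lambda\in(0,\infty)$ such that the same three conclusions hold for $0\le\lambda<\bar\lambda$, $\lambda=\bar\lambda$ and $\lambda>\bar\lambda$.

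Section 7 sharpens the small-data theorem [NZ, Theorem 1.1] and corrects two assertions of [NZ]. No result of [NZ] is used in our proofs.

The use of weak Harnack inequalities for a priori bounds comes from [NS, S3]. The changes of unknown are of the type used in [ADP, S1, NZ], and the degree argument follows the scheme of [DJ]. The main new ingredient is the multiscale estimate in Proposition 3.1.

## 2. Tools

Differential inequalities are meant in the $L^p$-viscosity sense, which includes strong sub- and supersolutions [KS2]. Subsolutions and supersolutions of (P) belong to $C(\overline\Omega)$ and are respectively $\le0$ and $\ge0$ on $\partial\Omega$. Extend $b$ by zero, put $\delta=2-n/p$, and let $g\in L^p$.

**(T1) ABP estimate** [KS1]. Let $U\subset\Omega$ be open and $z\in C(\overline U)$. If $z\ge0$ on $\partial U$ and $\mathcal L^-z\le g$ in $\{z<0\}$, then $z\ge-C(\operatorname{diam}U)^\delta\|g^+\|_{L^p(U)}$, with $C$ independent of $U$.

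**(T2) Growth lemma.** This follows directly from the weak Harnack inequality [KS2]. For $\eta\in(0,1)$ there is $\sigma\in(0,1)$, depending only on $\eta,n,p,\nu_1,\nu_2,\|b\|_p$, with the following property. Let $r\le1$, let $z\ge0$ satisfy $\mathcal L^-z\le g$ in $B_{2r}$, and let $r^\delta\|g\|_p\le\sigma$. If $|\{z\ge1\}\cap B_r|\ge\eta|B_r|$, then $z\ge\sigma$ in $B_r$.

**(T3) Elementary operations.** If $g\ge0$ and $\mathcal L^-z\le g$ in $\{z<1\}$, then $\mathcal L^-\min(z,1)\le g$. If $\mathcal L^-z\le g$ and $\varphi\in W^{2,p}$, then $\mathcal L^-(z-\varphi)\le g-\mathcal L^-\varphi$.

**(T4) Change of unknown.** Let $a$ be continuous, $\Phi\in C^2$, $\Phi'>0$ and $w=\Phi(u)$. With derivatives of $\Phi$ evaluated at $u$,
$$\mathcal L^-u+a|Du|^2\le g\ \Longrightarrow\ \mathcal L^-w+\frac{a\Phi'-\nu_2(\Phi'')^++\nu_1(\Phi'')^-}{(\Phi')^2}|Dw|^2\le\Phi'g,$$
$$\mathcal L^+u+a|Du|^2\ge-g\ \Longrightarrow\ \mathcal L^+w+\frac{a\Phi'+\nu_2|\Phi''|}{(\Phi')^2}|Dw|^2\ge-\Phi'g.$$
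For strong solutions this follows from $D^2w=\Phi'D^2u+\Phi''Du\otimes Du$. In general, compose test functions with $\Phi^{-1}$. This gives the inequalities with an error $\varepsilon|g|$ for every $\varepsilon>0$, and stability of viscosity solutions removes the error (compare [S1, Lemma 2.3] and [NS, §3]).

**(T5) Strong maximum principle and Hopf lemma** [S2], [NS, §3]. If $\partial\Omega\in C^{1,1}$, $z\ge0$ and $\mathcal L^-z\le gz$ in $\Omega$, then $z\equiv0$ or $z\gg0$.

**(T6) Hölder estimate** [S1, Theorem 2]. Functions that vanish on $\partial\Omega$ and satisfy $|u|\le C_0$, $\mathcal L^-u-C_0|Du|^2\le g$ and $\mathcal L^+u+C_0|Du|^2\ge-g$ are uniformly bounded in some $C^\alpha(\overline\Omega)$.

## 3. A large maximum forces a large interior minimum

**Proposition 3.1.** Let $\gamma:[0,\infty)\to[1,\infty)$ be continuous and nondecreasing, and put $\Gamma(t)=\int_0^t\gamma$. Let $m_1,m_2,T>0$, let $0\le f\in L^p(\Omega)$, and let $E\subset\Omega$ be compact. There is an unbounded set $\mathcal G\subset(0,\infty)$ with the following property. Suppose $\ell\in\mathcal G$ and $z\le w$ in $C(\overline\Omega)$ satisfy
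$$w\ge0,\qquad\mathcal L^-w+m_1\gamma(w)|Dw|^2\le f\ \text{ in }\Omega, \tag{3.1}$$
$$\max z\ge\ell,\qquad z<\ell-1\ \text{ on }\partial\Omega,\qquad\mathcal L^+z+m_2\gamma(\ell)|Dz|^2\ge-f\ \text{ in }\{z>\ell-1\}. \tag{3.2}$$
Then $w\ge T$ on $E$. If $\log\gamma=o(\Gamma)$ at infinity, then $\mathcal G$ contains a half-line.

*Proof.* **Notation.** By the cone property there are $\kappa,\rho_0\in(0,\frac12]$ such that each $x_0\in\Omega$ has a unit vector $e$ with $B_{2\kappa\rho}(x_0+\rho e)\subset\Omega$ for $0<\rho\le\rho_0$. Let $x_0$ be a maximum point of $z$, and put
$$\rho_k=\rho_0\vartheta^k,\qquad D_k=B_{\kappa\rho_k}(x_0+\rho_ke).$$
Here $\vartheta=\vartheta(n,\kappa)<1$ is so close to $1$ that $D_k$ covers at least half of $D_{k-1}$ in measure.

Let $\sigma$ be given by (T2) for $\eta=\frac12(\kappa/2)^n$. Set $m=m_1/\nu_2$, $m'=m_2/\nu_1$, and
$$C_1=1+\frac{4(1+m')\|f\|_p}{\sigma},\qquad\varepsilon_k=C_1\rho_k^\delta,\qquad A=\max\{\log(1/\sigma),\vartheta^{-\delta}\}.$$
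Let $y$ solve
$$y'=1-m\gamma y,\qquad y(0)=\frac1{m\gamma(0)}.$$
Then $y(t)=e^{-m\Gamma(t)}\big(y(0)+\int_0^te^{m\Gamma}\big)$. Monotonicity of $\gamma$ gives $\int_0^te^{m\Gamma}\ge(e^{m\Gamma(t)}-1)/(m\gamma(t))$. Hence
$$y\ge\frac1{m\gamma},\qquad y'\le0. \tag{3.3}$$

**Step 1: one descent.** *Let $D$ be a ball of radius $r\le1$ whose double lies in $\Omega$, and let $\varepsilon\ge C_1r^\delta$. Suppose $0\le s<t$ and $\int_s^t(y+\varepsilon)^{-1}\ge A$. If $w\ge t$ on half of $D$, then $w\ge s$ on $D$.*

Take $\Phi(\tau)=\exp\int_t^\tau(y+\varepsilon)^{-1}$. Then
$$\Phi'=\frac{\Phi}{y+\varepsilon},\qquad0\le\frac{\Phi''}{\Phi'}=\frac{m\gamma y}{y+\varepsilon}\le m\gamma.$$
By (T4) and (T3), $Z=\min(\Phi(w),1)$ satisfies $\mathcal L^-Z\le f/\varepsilon$. By (T2), $Z\ge\sigma\ge\Phi(s)$ on $D$.

**Step 2: near the maximum.** *If $\varepsilon_k\gamma(\ell)\le1$, then $z\ge\ell-\varepsilon_k$ on half of $D_k$.*

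Put $\zeta=(z(x_0)-z)/\varepsilon_k\ge0$. Since $\varepsilon_k\le1$, we have $\{\zeta<1\}\subset\{z>\ell-1\}\Subset\Omega$. In $\{\zeta<1\}$,
$$\mathcal L^-\zeta-m_2|D\zeta|^2\le f/\varepsilon_k.$$
Take $\Phi(\tau)=(1-e^{-m'\tau})/(1-e^{-m'})$, so that $\Phi'\le1+m'$ on $[0,\infty)$. Extend $Z=\min(\Phi(\zeta),1)$ by $1$, and $f$ by $0$, outside $\Omega$. By (T4) and (T3),
$$\mathcal L^-Z\le(1+m')f/\varepsilon_k\quad\text{in }\mathbb R^n.$$
Since $Z(x_0)=0$, (T2) forces
$$|\{Z=1\}\cap B_{2\rho_k}(x_0)|<\eta|B_{2\rho_k}|=\tfrac12|D_k|.$$
As $D_k\subset B_{2\rho_k}(x_0)$, the claim follows.

**Step 3: the good levels.** The centre of $D_1$ lies in a fixed compact subset of $\Omega$. So there are $r\le\kappa\rho_1$ and $J$, independent of $x_0$, such that this centre can be joined to any point of $E$ by a chain of at most $J$ balls of radius $r$. The doubles of these balls lie in $\Omega$, and each ball covers half of the next. Put
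$$t_0=T+JA\,(y(0)+C_1).$$
By Step 1 with $\varepsilon=C_1$, the inequality $w\ge t_0$ on $D_1$ implies $w\ge T$ on $E$.

Define $t_0<t_1<\cdots$ and $\mathcal G$ by
$$\int_{t_{k-1}}^{t_k}\frac{d\tau}{y(\tau)+\varepsilon_k}=A,\qquad\mathcal G=\bigcup\big\{[t_{k+1},t_{k+2}]:k\ge1,\ \varepsilon_k\gamma(t_{k+2})\le1\big\}.$$
These do not depend on $z$ or $w$. Note that $t_{k+1}-t_k\ge A\varepsilon_{k+1}\ge\varepsilon_k$.

Let $\ell$ belong to one of the intervals forming $\mathcal G$. By Step 2, $w\ge z\ge t_k$ on half of $D_k$. By Step 1, $w\ge t_{k-1}$ on $D_k$, and hence on half of $D_{k-1}$. Iterating gives $w\ge t_0$ on $D_1$, so $w\ge T$ on $E$.

**Step 4: $\mathcal G$ is unbounded.** Put $\Delta_k=t_k-t_{k-1}$ and $d_k=y(t_{k-1})-y(t_k)\ge0$. Since $\Delta_k\ge Ay(t_k)$ and $y$ is positive and continuous, $t_k\to\infty$. The equation for $y$ gives
$$m\int_{t_{k-1}}^{t_k}\gamma y=\Delta_k+d_k.$$
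If $\Delta_k\ge d_k$, the mean $\bar y$ of $y$ on $[t_{k-1},t_k]$ is therefore at most $2/(m\gamma(t_{k-1}))$. Jensen's inequality gives $A\ge\Delta_k/(\bar y+\varepsilon_k)$. So in all cases
$$\Delta_k\le d_k+A\varepsilon_k+\frac{2A}{m\gamma(t_{k-1})}.$$
The series $\sum d_k$ and $\sum\varepsilon_k$ converge, while $\sum\Delta_k$ diverges. Thus $\sum1/\gamma(t_k)=\infty$. It follows that $1/\gamma(t_{k+2})\ge\varepsilon_k$ for infinitely many $k$.

**Step 5: the half-line.** Assume $\log\gamma=o(\Gamma)$, and let $P(t)=\int_0^t1/y$. The equation for $y$ and (3.3) give
$$P=m\Gamma+\log\frac{y}{y(0)}\ge m\Gamma-\log\gamma.$$
Hence $\log\gamma=o(P)$. Defining $\tau_k$ by $P(\tau_k)=2Ak$, we get $\tau_k\to\infty$ and
$$\log\gamma(\tau_k)=o(k). \tag{3.4}$$

We claim that $t_k\le\tau_k$ for infinitely many $k$. Otherwise, since $y$ is nonincreasing, for all large $k$ we have
$$t_{k+1}-t_k\le Ay(\tau_k)+A\varepsilon_{k+1}\le\tfrac12(\tau_k-\tau_{k-1})+A\varepsilon_{k+1}.$$
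Summing gives $t_{k+1}\le\frac12\tau_k+C$, which contradicts $t_{k+1}>\tau_{k+1}\to\infty$.

Since $\varepsilon_k$ decays geometrically, (3.3) and (3.4) give $y(\tau_{k+1})\ge\varepsilon_{k+1}$ for large $k$. For such $k$,
$$\int_{\tau_k}^{\tau_{k+1}}\frac{d\tau}{y+\varepsilon_{k+1}}\ge\tfrac12\big(P(\tau_{k+1})-P(\tau_k)\big)=A,$$
so $t_k\le\tau_k$ implies $t_{k+1}\le\tau_{k+1}$. Therefore $t_k\le\tau_k$ for all large $k$. By (3.4), $\varepsilon_k\gamma(t_{k+2})\le1$ for all large $k$, and $\mathcal G$ contains a half-line. ∎

## 4. Proof of Theorem A

Fix $s_0\ge1$ such that $s\beta(s)$ is nondecreasing and at least $1$ on $[s_0,\infty)$.

**Lemma 4.1.** Let $(c_*,h_*)$ be active. There are a closed ball $E\subset\Omega$ and $S\ge s_0$ such that every supersolution of (P) with $c\ge c_*$ and $h\ge h_*$ satisfies $\min_Eu<S$.

*Proof.* Suppose $u\ge S\ge s_0$ on a ball. On that ball,
$$\mathcal L^-U+N|DU|^2\le e-g, \tag{4.1}$$
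with the following choices.

- If $c_*^+\not\equiv0$, take $U=\log u$, $g=c_*$, $e=|h_*|/S$ and $N=\mu_1S\beta(S)$, and use (T4).
- Otherwise take $U=u$, $g=h_*$, $e=0$ and $N=\mu_1\inf_{s\ge S}\beta(s)$.

In both cases $g^+\not\equiv0$, and $N\to\infty$, $\|e\|_p\to0$ as $S\to\infty$.

Choose an $L^p$-Lebesgue point $x_1\in\Omega$ of $g$ with $a=g(x_1)>0$, and let $E=\overline{B_r(x_1)}$. We show that (4.1) is impossible on $E$ if $r$ is small and then $S$ is large.

The function $\varphi_0=(1-|x|^2)^2$ has $\mathcal M^-(D^2\varphi_0)=8\nu_1>0$ on $\partial B_1$. So there are $\alpha\in(0,\frac12)$ and $C_0>0$ such that
$$\mathcal M^-(D^2\varphi_0)\ge-C_0(\varphi_0-\alpha)^+\quad\text{in }B_1.$$
Put $\varphi(x)=\varphi_0((x-x_1)/r)$ and $\omega=2C_0/(ar^2)$. Let $V=\theta e^{\omega U}$, with $\theta>0$ chosen so that $V\ge\varphi-\alpha$ on $E$ and equality holds at some point $x_2$.

If $N\ge\nu_2\omega$, (T4) gives $\mathcal L^-V\le\omega(e-g)V$. In $\{V<2\varphi\}$ we have $(\varphi-\alpha)^+\le V\le2$, and therefore
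$$\begin{aligned}\mathcal L^-(V-2\varphi)&\le-\omega aV+2\omega(|g-a|+e)+2C_0r^{-2}(\varphi-\alpha)^++8b/r\\&\le2\omega(|g-a|+e)+8b/r.\end{aligned}$$
Since $V>0=\varphi$ on $\partial E$, (T1) yields
$$2\varphi-V\le C\Big(r^{-n/p}\|g-a\|_{L^p(E)}+r^{-n/p}\|e\|_p+r^{1-n/p}\|b\|_p\Big),$$
with $C$ independent of $r$ and $S$. Choose $r$, and then $S$, so that the right side is at most $\alpha$ and $N\ge\nu_2\omega$. At $x_2$ the left side equals $\varphi(x_2)+\alpha>\alpha$, a contradiction. ∎

**A logarithmic variable.** Fix a box $\mathcal Q$ and $K\ge0$. Define an increasing concave $C^2$ bijection $\Theta:[-K,\infty)\to[0,\infty)$ by
$$\Theta(-K)=0,\qquad\Theta'(s)=\frac1{s+K+1}\exp\Big(\frac{\mu_2}{\nu_1}\int_s^\infty\beta^-\Big).$$
For $s\ge s_0$ we have $\Theta'(s)=1/(s+K+1)$. So there is $f\in L^p$ with $\Theta'(s)|cs+h|\le f$ for all $s\ge-K$ and $(c,h)\in\mathcal Q$. Define $\gamma$ by
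$$\gamma(\Theta(s))=\bar s\beta(\bar s),\qquad\bar s=\max(s,s_0).$$

A supersolution $u\ge-K$ of (P) satisfies
$$\mathcal L^-u+(\mu_1\beta^+(u)-\mu_2\beta^-(u))|Du|^2\le-cu-h.$$
Apply (T4) to $w=\Theta(u)$. The resulting coefficient of $|Dw|^2$ is
$$\frac1{\Theta'(u)}\Big(\mu_1\beta^+(u)+\frac{\nu_1}{u+K+1}\Big).$$
This is a positive continuous function of $u$, and it is at least $\mu_1u\beta(u)$ for $u\ge s_0$. Hence, for a fixed $m_1>0$,
$$\mathcal L^-w+m_1\gamma(w)|Dw|^2\le-\Theta'(u)(cu+h)\le f. \tag{4.2}$$
Moreover $\Gamma(\Theta(s))\ge(\widehat\beta(s)-\widehat\beta(s_0))/(K+2)$ for $s\ge s_0$. Since $\log s=o(\widehat\beta(s))$, condition (G) implies $\log\gamma=o(\Gamma)$.

For $L\ge s_0$, put $\beta_L(s)=\beta(s)$ if $s\le L$, and $\beta_L(s)=L\beta(L)/s$ if $s\ge L$. Then $\beta_L\le\beta$. Let $(P^L)$ denote (P) with $\beta_L$ in place of $\beta$.

**Proposition 4.2.** There is an unbounded set of levels $L\ge s_0$, containing a half-line if (G) holds, with the following property. If $(c,h)\in\mathcal Q$, $u$ is a supersolution of (P), $v$ is a subsolution of $(P^L)$, and $-K\le v\le u$, then $\max v<L$.

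*Proof.* Take $E$ and $S$ from Lemma 4.1. Apply Proposition 3.1 with $T=\Theta(S)$ and $m_2=\mu_2(K+2)+\nu_2$. Consider the levels $L$ for which $\ell=\Theta(L)\in\mathcal G$ and $\ell>\Theta(s_0)+1$.

Suppose $\max v\ge L$, and put $w=\Theta(u)$, $z=\Theta(v)$. Then (3.1) holds by (4.2). In $\{z>\ell-1\}$ we have $v>s_0$, so (T4) gives
$$\mathcal L^+z+\big(\mu_2(v+K+1)\beta_L(v)+\nu_2\big)|Dz|^2\ge-f.$$
Since $v\beta_L(v)\le L\beta(L)=\gamma(\ell)$ there, (3.2) holds. Thus $u\ge S$ on $E$, contradicting Lemma 4.1. ∎

If $u\in\mathcal S$ and $\max u=L$, then $u$ also solves $(P^L)$. Taking $v=u$ shows that $L$ is not one of the levels in Proposition 4.2. This proves both parts of Theorem A. ∎

## 5. Multiplicity

Assume (W). Put $X=\{u\in C^1(\overline\Omega):u|_{\partial\Omega}=0\}$ and
$$H(x,s,\xi)=\beta(s)\langle M(x)\xi,\xi\rangle+c(x)s+h(x).$$
By (T1), the solution $\mathcal Kg$ in (W) is unique, and $\mathcal K$ is Lipschitz from $L^p$ to $C(\overline\Omega)$. Since $W^{2,p}\subset C^1(\overline\Omega)$ compactly, $\mathcal K:L^p\to X$ is continuous and compact.

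We will use **strong comparison**: if $u\le v$ are a subsolution and a supersolution of the same problem, then $u\equiv v$ or $u\ll v$. Indeed, $z=v-u$ satisfies $\mathcal L^-z-C|Dz|\le(C+|c|)z$, so (T5) applies with $b+C$ in place of $b$.

**Lemma 5.1.** Fix $C_0$ and $g\in L^p$. The functions $u\in X\cap W^{2,p}(\Omega)$ with $|u|\le C_0$ and $|F[u]|\le C_0|Du|^2+g$ are bounded in $W^{2,p}(\Omega)$.

*Proof.* By (T6) this family is precompact in $C(\overline\Omega)$. Given $\eta>0$, each member is therefore within $\eta$ of one of finitely many smooth functions $\varphi_i$. Apply the Gagliardo–Nirenberg inequality $\|D\phi\|_{2p}^2\le C\|\phi\|_\infty\|\phi\|_{W^{2,p}}$ to $\phi=u-\varphi_i$. Together with (W), it gives
$$\|u\|_{W^{2,p}}\le C\big(\|Du\|_{2p}^2+\|g\|_p\big)\le C'\eta\|u\|_{W^{2,p}}+C_\eta.$$
Take $\eta=1/(2C')$. ∎

The next lemma is standard in form (compare [DJ, Theorem 2.1]). It uses only that $\beta$ is locally Lipschitz, so it also applies to $(P^L)$.

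**Lemma 5.2.** Let $\underline u$ be a subsolution of (P), and put $\mathcal Tu=\mathcal KH(\cdot,\max(u,\underline u),Du)$.

1. The fixed points of $\mathcal T$ are exactly the solutions $u\ge\underline u$.
2. If there is a supersolution $\overline u\ge\underline u$, there is a solution $u_1\ge\underline u$ that lies below every supersolution above $\underline u$.
3. If $\overline u$ is strict, then $\deg(I-\mathcal T,\mathcal O_R,0)=1$ for all large $R$, where $\mathcal O_R=\{u\in X:u\ll\overline u,\ \|u\|_{C^1}<R\}$.

*Proof.* Let $u$ be a fixed point. In $\{u<\underline u\}$, the function $z=u-\underline u$ satisfies
$$\mathcal L^-z\le H(x,\underline u,D\underline u)-H(x,\underline u,Du)\le C|Dz|.$$
By (T1) this set is empty. This proves (1).

Let $\overline u_1,\overline u_2\ge\underline u$ be supersolutions. Let $R$ exceed the $C^1$ norms of these three functions, and let $\pi_R$ be the projection onto $\{|\xi|\le R\}$. Put
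$$\widetilde{\mathcal T}u=\mathcal K\Big[\min_{i=1,2}H\big(\cdot,\min(\max(u,\underline u),\overline u_i),\pi_RDu\big)\Big].$$
This map is continuous with precompact range, so $I-\widetilde{\mathcal T}$ has degree $1$ on large balls.

Let $u$ be a fixed point. The bracket equals $H(x,\underline u,\pi_RDu)$ in $\{u<\underline u\}$, and is at most $H(x,\overline u_i,\pi_RDu)$ in $\{u>\overline u_i\}$. The argument for (1) therefore gives $\underline u\le u\le\min_i\overline u_i$. Lemma 5.1 then bounds $\|u\|_{C^1}$ independently of $R$. So for large $R$, every fixed point solves (P) and has $\|u\|_{C^1}<R$.

In particular, the set of solutions between $\underline u$ and $\overline u$ is nonempty. It is compact in $X$ by Lemma 5.1. Let $u_1$ minimize $\int_\Omega u$ on this set. For any supersolution $v\ge\underline u$ there is a solution between $\underline u$ and $\min(u_1,v)$, and it must equal $u_1$. This proves (2).

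For (3), take $\overline u_1=\overline u_2=\overline u$. By strong comparison, all fixed points of $\widetilde{\mathcal T}$ lie in the open set $\mathcal O_R$. On its closure $\widetilde{\mathcal T}=\mathcal T$, so (3) follows by excision. ∎

**Lemma 5.3.** Let $\mathcal Q$ be a box, $K\ge0$, and $0\lneqq g\in L^p$. There is $t_1$ such that, for $(c,h)\in\mathcal Q$ and $t\ge t_1$, problem (P) with the pair $(c,h+tg)$ has no supersolution $u\ge-K$.

*Proof.* Let $\zeta\in W^{2,p}(\Omega)$ solve $\mathcal L^-\zeta=-g$ with $\zeta|_{\partial\Omega}=0$. By (T1) and (T5), $\zeta>0$ in $\Omega$. As in (4.2), $w=\Theta(u)\ge0$ satisfies $\mathcal L^-w\le f-t\Theta'(u)g$.

Given $N>0$, there is $\theta_N>0$ with $\Theta'(u)\ge\theta_N$ on $\{w<N\zeta\}$. If $t\ge N/\theta_N$, then $\mathcal L^-(w-N\zeta)\le f$ on this set. By (T1), $w\ge N\zeta-C\|f\|_p$. For a fixed large $N$, this contradicts Lemma 4.1. ∎

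**Proof of Theorem C.** Take a box containing $(c,h)$, and let $K=\|\underline u^-\|_\infty$. Take $t_1$ from Lemma 5.3 with $g=1$. Enlarge the box by replacing $h^*$ with $h^*+t_1$. By Theorem A(1), there is $L>\max\overline u$ which is not the maximum of any solution $u\ge-K$ with data in the enlarged box.

For $0\le t\le t_1$, let $\mathcal T_t$ be the map of Lemma 5.2 for the pair $(c,h+t)$. Note that $\underline u$ remains a subsolution. By Lemma 5.1 and the choice of $L$, for large $R$ no $\mathcal T_t$ has a fixed point on the boundary of
$$\mathcal U=\{u\in X:\max u<L,\ \|u\|_{C^1}<R\}.$$
Since $\mathcal T_{t_1}$ has no fixed point, $\deg(I-\mathcal T_0,\mathcal U,0)=0$. The degree on $\mathcal O_R\subset\mathcal U$ is $1$, so there is a solution $u_2\in\mathcal U\setminus\mathcal O_R$. The least solution $u_1$ lies in $\mathcal O_R$ and below $u_2$. Hence $u_1\ll u_2$. ∎

**Proof of Theorem D.** Put $g=c_1u_0+h_1\gneqq0$. Let $\bar\lambda$ be the supremum of the $\lambda\ge0$ for which $(P_\lambda)$ has a solution $u\ge u_0$. The function $u_0$ is a subsolution for every $\lambda\ge0$. A solution $u\ge u_0$ of $(P_{\lambda'})$ is a strict supersolution of $(P_\lambda)$ for $\lambda<\lambda'$.

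(a) For $\lambda>1$, a solution $u\ge u_0$ is a supersolution for the pair $(c_0+c_1,h_0+h_1+(\lambda-1)g)$. So $\bar\lambda<\infty$ by Lemma 5.3. Lemma 5.2 and strong comparison give the least solutions and their ordering. It remains to solve $(P_{\bar\lambda})$ when $\bar\lambda>0$.

Take a box containing the pairs with $\lambda\in[\bar\lambda/2,\bar\lambda]$, and a level $L>\max u_0$ from Proposition 4.2 with $K=0$. Let $\bar\lambda/2\le\lambda<\bar\lambda$. For the truncated problem $(P_\lambda^L)$, the function $u_0$ is a subsolution, and $u_\lambda$ is a supersolution because $\beta_L\le\beta$. So $(P^L_\lambda)$ has a solution $v$ with $u_0\le v\le u_\lambda$.

By Proposition 4.2, $\max v<L$. Thus $v$ solves $(P_\lambda)$, and $v=u_\lambda$ by minimality. The $u_\lambda$ are therefore uniformly bounded. By Lemma 5.1 and continuity of $\mathcal K$, they converge along a sequence $\lambda\uparrow\bar\lambda$ to a solution of $(P_{\bar\lambda})$.

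(b) Apply Theorem C with $\underline u=u_0$ and $\overline u=u_{\bar\lambda}$. If $(c_0,h_0)$ is active, one box contains all the pairs with $\lambda\in[0,\bar\lambda]$. The level $L$ in the proof of Theorem C is then independent of $\lambda$.

(c) If $\bar\lambda>0$, then $u_{\bar\lambda}$ is a strict supersolution of $(P_0)$. Conversely, let $\overline u\ge u_0$ be one. The degree in Lemma 5.2(3) is unchanged by a small change of $\lambda$. So for small $\lambda>0$, $(P_\lambda)$ has a solution between $u_0$ and $\overline u$.

(d) Let $\mathcal L^+\zeta=-1$ with $\zeta|_{\partial\Omega}=1$, so that $\zeta\ge1$. For $0<\eta\le1+\max u_0$,
$$F[u_0+\eta\zeta]\le F[u_0]-\eta,\qquad F[u_0-\eta\zeta]\ge F[u_0]+\eta.$$
Replacing $u_0$ by $u_0\pm\eta\zeta$ changes the quadratic term by at most $C\mu_2\eta$. If $C\mu_2<1$, then $u_0+\eta\zeta$ is a strict supersolution of $(P_0)$ and $u_0-\eta\zeta$ is a subsolution.

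By the proof of (c), $\bar\lambda>0$ and $u_0\le u_\lambda\le u_0+\eta\zeta$ for $\lambda$ small in terms of $\eta$. With Lemma 5.1 this gives $u_\lambda\to u_0$ in $C^1$.

Finally, a nonnegative solution $u$ with $\lambda\ge0$ is a supersolution of $(P_0)$. Let $\eta\ge0$ be least with $u\ge u_0-\eta\zeta$. If $\eta>0$, the inequality is strict on $\partial\Omega$, and also in $\Omega$ by strong comparison. This contradicts minimality, so $u\ge u_0$. ∎

**Proof of Corollary E.** For $\lambda=0$, apply Theorem D in the parameter $t$, starting from the solution $0$, with strict supersolution $1$. This gives $t^*$ and least nonnegative solutions $v_t$.

For $0<t<t^*$, apply Theorem D in the parameter $\lambda$, starting from $v_t$, with strict supersolution $v_{t^*}$. Every nonnegative solution with $\lambda\ge0$ lies above $v_t$, by Lemma 5.2(2). ∎

## 6. Proof of Theorem B

Condition (G) can fail for nondecreasing $\beta$ (compare [AB]). Given $\beta$ on $[0,j]$, choose $N_j\ge\beta(j)+e^{\widehat\beta(j)+1}$. Let $\beta$ rise linearly to $N_j$ on $[j,j+1/N_j]$ and stay constant up to $j+1$. Then $\log\beta\ge\widehat\beta$ at $j+1/N_j$.

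Now let $\beta$ be any function for which (G) fails. There are $\varepsilon>0$ and $s_j\to\infty$ with $\beta(s_j)\ge e^{\varepsilon\widehat\beta(s_j)}$. Fix $0<\mu\le\varepsilon/12$, and put $\psi(s)=\int_0^se^{\mu\widehat\beta}$. The substitution $v=\psi(u)$ turns the equation into $-\Delta v=\lambda f(v)$, where now
$$f(\psi(s))=se^{\mu\widehat\beta(s)},\qquad f'(\psi(s))=1+\mu s\beta(s). \tag{6.1}$$
Thus $f$ is positive on $(0,\infty)$ and convex near infinity. Also $f(v)/v\to\infty$ and $\int^\infty dv/f(v)=\int^\infty ds/s=\infty$.

Set $f=0$ on $(-\infty,0]$, and fix $0<\lambda<\lambda_0:=2n/\max_{[0,1]}f$. Let $v(r;a)$ be the radial solution with $v(0)=a>0$. It is global, decreasing in $r$ and continuous in $a$. By the intermediate value theorem, it suffices to show that $v(1;a)$ takes both signs for arbitrarily large $a$.

Let $\Lambda$ be the first Dirichlet eigenvalue of $B_1$. Testing with the first eigenfunction shows that
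$$z>0\text{ on }\overline{B_R}\ \text{ and }\ -\Delta z\ge Nz\quad\Longrightarrow\quad N<\Lambda/R^2. \tag{6.2}$$

**Claim 1.** *For each $R>0$ there are arbitrarily large $a$ with $v(R;a)<0$.*

Since $\int^\infty1/f=\infty$, there are arbitrarily large $a$ with $\max_{[0,a]}f=f(a)\le a^{1+1/n}$. For these $a$, the bound $v(r)\ge a-\lambda f(a)r^2/(2n)$ gives $v(a^{-1/n})\ge a/2$.

If $v(R)\ge0$, comparison with a multiple of $r^{2-n}-R^{2-n}$ gives $v(R/2)\ge c_Ra^{2/n}$, with $c_R>0$. Since $f(v)/v\to\infty$, this contradicts (6.2) on $B_{R/2}$ for large $a$.

**Claim 2.** *There are arbitrarily large $a$ with $v(1;a)>0$.*

Put $v_j=\psi(s_j)$ and $f_j=f(v_j)$. For large $j$,
$$v_j\le f_j=\max_{[0,v_j]}f\le e^{2\mu\widehat\beta(s_j)},\qquad f'(v_j)\ge\beta(s_j)\ge f_j^6.$$
Let $r_j=\sqrt{\Lambda/\lambda}\,f_j^{-3}$ and $R_j=1/f_j$. By convexity, $f(v)\ge f_j^6(v-v_j)$ for $v\ge v_j$. Applying (6.2) to $v-v_j$ gives
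$$v(r_j;a)\le v_j\quad\text{for every }a.$$
Also $v(R_j;v_j)\ge v_j-\lambda/f_j>1$. By Claim 1 and continuity, there is $a_j>v_j$ with $v(R_j;a_j)=1$.

Let $v=v(\cdot;a_j)$ and $q(r)=-r^{n-1}v'(r)$, so that $q'=\lambda r^{n-1}f(v)\ge0$. Since $2r_j<R_j$,
$$v_j\ge v(r_j)-v(2r_j)\ge r_j(2r_j)^{1-n}q(r_j).$$
For $r\ge r_j$ we have $f(v)\le f_j$. As $n\ge3$, $v_j\le f_j$ and $r_j/R_j=O(f_j^{-2})$, it follows that
$$R_j^{2-n}q(R_j)\le2^{n-1}v_j(r_j/R_j)^{n-2}+\lambda f_jR_j^2\longrightarrow0.$$
For $r\ge R_j$ we have $v\le1$. Integrating twice gives
$$v(1)\ge1-\frac{R_j^{2-n}q(R_j)}{n-2}-\frac{\lambda}{\lambda_0}>0$$
for large $j$. This proves Claim 2 and Theorem B. ∎

## 7. Further comparison with [NZ]

### 7.1 Two corrections

**The lower bound in Theorem A cannot be dropped.** Consider $-u''=u^k(u')^2+u$ on $(0,1)$, with $k$ odd. The substitution (6.1) with $\mu=1$, used on all of $\mathbb R$, gives $v''+f(v)=0$ with $f$ odd, increasing and superlinear.

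The half-period of the orbit of amplitude $a$ is positive, continuous in $a$, and tends to $0$ as $a\to\infty$. For large $j$ it equals $1/j$ at some amplitude $a_j\to\infty$. This gives Dirichlet solutions of one fixed problem with $\max u_j=-\min u_j\to\infty$. In particular, the bound on $u^-$ asserted in [NZ, Theorem 1.2] does not hold as stated.

**There is no blow-up as $\lambda\to0$.** In [NZ, Theorem 1.4] it is asserted that the second solution blows up as $\lambda\to0$. The argument there uses uniqueness for $(P_0)$.

Under the hypotheses of that theorem, $u_0\gneqq0$, so $h^+\not\equiv0$ by the maximum principle. Hence $(0,h)$ is active. Theorem A then bounds all nonnegative solutions uniformly for $0\le\lambda\le\Lambda_2$, and Theorem D gives a second solution of $(P_0)$. This differs from the case $\beta\equiv1$, where blow-up does occur [DJ, NS].

### 7.2 Small-data existence

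The following simple result removes the polynomial growth of $\beta$, the boundedness of $\mu$, and the smallness of $c^-$ from [NZ, Theorem 1.1].

**Proposition 7.1.** Let $\partial\Omega\in C^{1,1}$, $\mathcal L\in\{\mathcal L^+,\mathcal L^-\}$ and $c\in L^p$. Suppose some $\zeta\in W^{2,p}(\Omega)$ satisfies $\zeta\ge1$ and $\mathcal L^+\zeta+c\zeta\le0$. Then there is $C$ with the following property. Let $m>1$, let $\beta$ be any continuous function, let $\mu,g\in L^p$ and $\chi\in W^{2,p}(\Omega)$, and put $d=\|g\|_p+\|\chi\|_{W^{2,p}}$. If
$$\|\mu\|_p\,(Cd)^m\max_{|s|\le Cd}|\beta(s)|\le d,$$
then $\mathcal Lu+cu+\mu\beta(u)|Du|^m=g$, $u|_{\partial\Omega}=\chi$, has a solution with $\|u\|_{W^{2,p}}\le Cd$.

Such a $\zeta$ exists whenever $\|c^+\|_p$ is small. Indeed, solve $\mathcal L^+\zeta=-2c^+$ with $\zeta|_{\partial\Omega}=1$. Then $1\le\zeta\le2$ by (T1).

*Proof.* By concavity, $\mathcal L^+\zeta^t+tc\zeta^t\le0$ for $t\in[0,1]$. Suppose $\mathcal Lu+tcu=\tilde g$ and $u|_{\partial\Omega}=\chi$. Write $\mathcal Lu=\mathcal Au$, where $\mathcal A$ is linear with measurable coefficients and $\mathcal L^-\le\mathcal A\le\mathcal L^+$. Then $u/\zeta^t$ solves a linear equation with $L^p$ drift and nonpositive zero-order coefficient. By (T1) and the solvability and $W^{2,p}$ estimate for $\mathcal L$ with boundary data [KS3, Proposition 2.4],
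$$\|u\|_{W^{2,p}}+\|u\|_{C^1}\le C_0\big(\|\tilde g\|_p+\|\chi\|_{W^{2,p}}\big),$$
uniformly in $t$.

Let $C=2C_0$, and let $N(u)$ be $\mu\beta(u)|Du|^m$ with $u$ truncated to $[-Cd,Cd]$ and $|Du|$ to $[0,Cd]$. Then $\|N(u)\|_p\le d$. So every solution of $\mathcal Lu=g-t(cu+N(u))$, $u|_{\partial\Omega}=\chi$, satisfies $\|u\|_{W^{2,p}}+\|u\|_{C^1}\le Cd$. The Leray–Schauder theorem in $C^1(\overline\Omega)$ gives a solution at $t=1$, and for it the truncation has no effect. ∎

## References

[AB] H. Abdel Hamid, M.-F. Bidaut-Véron, *On the connection between two quasilinear elliptic problems with source terms of order 0 or 1*, arXiv:0811.3292.

[ACJT] D. Arcoya, C. De Coster, L. Jeanjean, K. Tanaka, *Continuum of solutions for an elliptic problem with critical growth in the gradient*, J. Funct. Anal. 268 (2015).

[ADP] B. Abdellaoui, A. Dall'Aglio, I. Peral, *Some remarks on elliptic problems with critical growth in the gradient*, J. Differential Equations 222 (2006).

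[DF] C. De Coster, A. J. Fernández, *Existence and multiplicity for an elliptic problem with critical growth in the gradient and sign-changing coefficients*, arXiv:1909.04962.

[DFJ] C. De Coster, A. J. Fernández, L. Jeanjean, *A priori bounds and multiplicity of solutions for an indefinite elliptic problem with critical growth in the gradient*, arXiv:1803.02658.

[DJ] C. De Coster, L. Jeanjean, *Multiplicity results in the non-coercive case for an elliptic problem with critical growth in the gradient*, arXiv:1507.04880.

[JR] L. Jeanjean, H. Ramos Quoirin, *Multiple solutions for an indefinite elliptic problem with critical growth in the gradient*, Proc. Amer. Math. Soc. 144 (2016).

[KS1] S. Koike, A. Święch, *Maximum principle for fully nonlinear equations via the iterated comparison function method*, Math. Ann. 339 (2007).

[KS2] S. Koike, A. Święch, *Weak Harnack inequality for fully nonlinear uniformly elliptic PDE with unbounded ingredients*, J. Math. Soc. Japan 61 (2009).

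[KS3] S. Koike, A. Święch, *Existence of strong solutions of Pucci extremal equations with superlinear growth in Du*, J. Fixed Point Theory Appl. 5 (2009).

[NS] G. Nornberg, B. Sirakov, *A priori bounds and multiplicity for fully nonlinear equations with quadratic growth in the gradient*, J. Funct. Anal. 276 (2019), arXiv:1802.01661.

[NZ] G. Nornberg, R. Ziegele, *Existence and a priori bounds for fully nonlinear PDEs with a harmonic map-like structure*, arXiv:2512.04961.

[S1] B. Sirakov, *Solvability of uniformly elliptic fully nonlinear PDE*, Arch. Ration. Mech. Anal. 195 (2010).

[S2] B. Sirakov, *Boundary Harnack estimates and quantitative strong maximum principles for uniformly elliptic PDE*, Int. Math. Res. Not. (2018).

[S3] B. Sirakov, *A new method of proving a priori bounds for superlinear elliptic PDE*, arXiv:1904.03245.
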